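\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\m{{\sf m}}

\begin{document}

\title[Quantum lens spaces as graph algebras]{A Short Proof that Quantum Lens Spaces\\ are Graph $C^*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given that the algebra $C(L_q^{2n+1}(N;m_0,\ldots,m_n))$ of continuous functions on a quantum lens space with arbitrary weights is the $C^*$-algebra of the graph of admissible paths. This is the theorem of Brzezi\'nski and Szyma\'nski, as corrected by Gotfredsen and Zegers. The lens space algebra is identified with a corner of the graph algebra by means of $N\times N$ matrices, and the graph algebra is then conjugated onto this corner by an explicit isometry. It follows that the original, uncorrected statement holds if and only if $m_0$ is coprime with $N$.
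\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary derivation of the graph description of quantum lens spaces, with no restriction on the weights.

A classical lens space is the quotient of an odd-dimensional sphere by a cyclic group $\ZZ_N$ which rotates the complex coordinates with weights $\m=(m_0,\ldots,m_n)$. Its quantum counterpart is the fixed point algebra $C(L_q^{2n+1}(N;\m))$ of the corresponding action on the Vaksman--Soibelman sphere \cite{VS}. Hong and Szyma\'nski showed that the sphere is described by a graph $C^*$-algebra \cite{HS02}, and that so is the lens space when all the weights are coprime with $N$ \cite{HS03}. For general weights, Brzezi\'nski and Szyma\'nski introduced a graph $L_{2n+1}^{N;\m}$ and stated that its $C^*$-algebra is isomorphic to $C(L_q^{2n+1}(N;\m))$ \cite[Theorem~2.2]{BS}. This statement is false for some weights: a counterexample due to Ruiz is recorded in \cite[Section~3]{GZ}. In the same place Gotfredsen and Zegers prove that it becomes true once $L_{2n+1}^{N;\m}$ is replaced by a subgraph $\overline L_{2n+1}^{N;\m}$. We prove this corrected theorem for all weights, and with it the original statement in every case in which it is true.

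The arguments of \cite{BS} and \cite{GZ} both begin with a theorem of Crisp \cite[Theorem~4.6]{Cri}, which realises the lens space algebra as a corner of the $C^*$-algebra of a skew product graph. As observed in \cite{GZ}, the natural map on $C^*(\overline L_{2n+1}^{N;\m})$ has as its image a second, usually larger, corner. One is thus left with two stably isomorphic algebras which have to be shown isomorphic. Questions of this kind fall within the classification theory of unital graph algebras \cite{ERRS}; see also \cite[Section~2]{GZ}. Our main point is that here a single shift operator answers the question. Crisp's theorem and the $C^*$-algebra of the skew product turn out to be unnecessary as well. The resulting proof uses no crossed products, Morita equivalence, graph moves, $K$-theory or classification, and it produces an explicit isomorphism.

All graphs $G=(G^0,G^1,\varrho,\sigma)$ below are finite and every vertex emits an edge; $\varrho$ and $\sigma$ are the range and source maps. Vertices count as paths of length zero. A \emph{cycle} is a closed path of positive length whose edges have distinct sources, and a \emph{loop} is a cycle of length one. The algebra $C^*(G)$ is universal for mutually orthogonal projections $P_v$, $v\in G^0$, and partial isometries $S_e$, $e\in G^1$, such that
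\begin{equation}\label{CK}
S_e^*S_e=P_{\varrho(e)},\qquad P_v=\sum_{\sigma(e)=v}S_eS_e^*.
\end{equation}
We put $S_\alpha=S_{e_1}\cdots S_{e_k}$ for a path $\alpha=e_1\ldots e_k$, and $S_v=P_v$. The following basic facts will be used freely; see \cite[Section~1]{BPRS}. The $P_v$ are non-zero and add up to $1$. One has $S_\alpha^*S_\beta=0$ unless one of the two paths is an initial segment of the other. The elements $S_\alpha S_\beta^*$ with $\varrho(\alpha)=\varrho(\beta)$ span a dense subspace of $C^*(G)$. Each $z\in\TT$ defines a \emph{gauge automorphism} $P_v\mapsto P_v$, $S_e\mapsto zS_e$.

Apart from the graph description of the sphere, which is also the starting point of \cite{BS} and \cite{GZ}, the only further result needed is the \emph{general Cuntz--Krieger uniqueness theorem} \cite[Theorem~1.2]{Szy}: a $*$-homomorphism $\psi$ from $C^*(G)$ to a $C^*$-algebra is injective provided that $\psi(P_v)\neq0$ for all $v$, and that the spectrum of $\psi(S_\alpha)$ contains $\TT$ for every cycle $\alpha$ without exits (that is, every cycle whose vertices emit only one edge each).

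The note has two further sections. In Section~\ref{sec.corner} we define the graphs and identify the lens space algebra with a corner of $C^*(\overline L_{2n+1}^{N;\m})$. This is a condensed form of the path arguments of \cite{HS03}, \cite{BS} and \cite{GZ}, carried out with the matrices that underlie the relation between skew products and crossed products \cite{KP}. In Section~\ref{sec.main} we show that this corner is isomorphic to the whole algebra. The isometry used there is a version of the familiar `Hilbert hotel' shift, by which the Toeplitz algebra is isomorphic to its corners of finite codimension in $\ell^2$.

\section{Quantum lens spaces as corners of graph $C^*$-algebras}\label{sec.corner}

In this section we fix the notation and perform the first of the two steps of the proof. Throughout, $q\in(0,1)$, $n\geq0$, and $N,m_0,\ldots,m_n$ are positive integers.

The quantum sphere algebra $C(S_q^{2n+1})$ is the universal unital $C^*$-algebra on generators $z_0,\ldots,z_n$ with relations
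\begin{gather*}
z_jz_i=qz_iz_j\quad(i<j),\qquad z_i^*z_j=qz_jz_i^*\quad(i\neq j),\\
z_i^*z_i=z_iz_i^*+(1-q^2)\sum_{j>i}z_jz_j^*,\qquad \sum_{j=0}^nz_jz_j^*=1.
\end{gather*}
Its subalgebra $C(L_q^{2n+1}(N;\m))$ consists of the elements fixed by the automorphism $z_i\mapsto\zeta^{m_i}z_i$, where $\zeta$ is a primitive $N$-th root of unity. (The generators in \cite{BS} are $q^iz_i^*$. This convention inverts the automorphism and gives the same fixed points.)

Let $L_{2n+1}$ be the graph with vertices $v_0,\ldots,v_n$ and one edge $e_{ij}$ from $v_i$ to $v_j$ whenever $i\leq j$. By \cite{HS02} and \cite{HS03}, there is an isomorphism $C(S_q^{2n+1})\cong C^*(L_{2n+1})$ which turns the above automorphism into
$$
P_{v_i}\mapsto P_{v_i},\qquad S_{e_{ij}}\mapsto\zeta^{m_i}S_{e_{ij}}.
$$
We identify the two algebras. Give $e_{ij}$ the weight $m_i$, and let $w(\mu)\in\ZZ_N$ be the sum of the weights of the edges of a path $\mu$. The automorphism multiplies $S_\mu S_\nu^*$ by $\zeta^{w(\mu)-w(\nu)}$, so averaging over $\ZZ_N$ gives
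\begin{equation}\label{fixed}
C(L_q^{2n+1}(N;\m))=\overline{\operatorname{span}}\,\{S_\mu S_\nu^*\;|\;\varrho(\mu)=\varrho(\nu),\ w(\mu)=w(\nu)\}.
\end{equation}

The skew product graph $\Lambda$ has vertices $(v_i,r)$, where $r\in\ZZ_N=\{0,\ldots,N-1\}$, and, for each $r$, an edge from $(v_i,r)$ to $(v_j,r+m_i)$ lying over $e_{ij}$. Thus a path $\mu$ in $L_{2n+1}$ has exactly one lift starting at $(\sigma(\mu),r)$, and this lift ends at $(\varrho(\mu),r+w(\mu))$. We call $i$ the \emph{level} of $(v_i,r)$, and we say that $(v_i,r)$ is \emph{marked} if $0\leq r<\gcd(N,m_i)$. The level never decreases along a path, and the edges within level $i$ form disjoint cycles, one for each coset of the subgroup generated by $m_i$. Hence
\begin{equation}\label{cycles}
\mbox{every cycle of $\Lambda$ contains exactly one marked vertex.}
\end{equation}

For any vertex $x$ of $\Lambda$, let $A(x)$ be the set of paths of positive length which start at $x$, end at a marked vertex, and pass through no marked vertex in between. This set is finite by \eqref{cycles}. If $x$ is marked, its elements are the \emph{admissible} paths of \cite{BS}. The vertices of the graph $L_{2n+1}^{N;\m}$ are the marked vertices, and the edges emitted by $x$ are the elements of $A(x)$, with the same ranges as in $\Lambda$. By cutting at marked vertices, we identify the paths of $\Lambda$ whose source and range are marked with the paths of $L_{2n+1}^{N;\m}$.

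The graph $\overline L_{2n+1}^{N;\m}$ consists of those vertices of $L_{2n+1}^{N;\m}$ which can be reached from
$$
o:=(v_0,0),
$$
and of all the edges they emit. The path $e_{00}^{k-1}e_{0i}$ has weight $km_0$. Taking $k=N$ shows that every $(v_i,0)$ can be reached from $o$. Our graph is therefore that of \cite{GZ}, where the vertices reachable from any of the $(v_i,0)$ are retained. Letting $k$ vary shows, as noted in \cite{GZ}, that
\begin{equation}\label{same}
\overline L_{2n+1}^{N;\m}=L_{2n+1}^{N;\m}\qquad\mbox{if }\gcd(N,m_0)=1.
\end{equation}

\begin{proposition}\label{prop.corner}
Let $G=\overline L_{2n+1}^{N;\m}$ and $p=\sum_{i=0}^nP_{(v_i,0)}\in C^*(G)$. Then
$$
pC^*(G)p\cong C(L_q^{2n+1}(N;\m)).
$$
\end{proposition}

\begin{proof}
Let $E_{rt}$, $r,t\in\ZZ_N$, be the matrix units of $M_N(\CC)$. If a path $\alpha$ in $\Lambda$, possibly of length zero, leads from $(v_i,r)$ to $(v_j,t)$ and lies over $\mu$, put
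$$
T_\alpha=S_\mu\otimes E_{rt}\in C^*(L_{2n+1})\otimes M_N(\CC).
$$
The $T_x$, $x\in\Lambda^0$, are non-zero, mutually orthogonal projections, and $T_{\alpha\beta}=T_\alpha T_\beta$ for composable paths. Relations \eqref{CK} for $L_{2n+1}$ give $T_\alpha^*T_\alpha=T_{\varrho(\alpha)}$ and $T_x=\sum_{\sigma(e)=x}T_eT_e^*$. In the last sum, replace each term $T_\gamma T_\gamma^*$ with $\varrho(\gamma)$ unmarked by $\sum_{\sigma(e)=\varrho(\gamma)}T_{\gamma e}T_{\gamma e}^*$, and repeat. The process stops, since by \eqref{cycles} a path through unmarked vertices cannot visit any of them twice. Its outcome is
\begin{equation}\label{expand}
T_x=\sum_{\gamma\in A(x)}T_\gamma T_\gamma^*\qquad\mbox{for all }x\in\Lambda^0.
\end{equation}
In particular, relations \eqref{CK} for $G$ are satisfied, so there is a $*$-homomorphism
$$
\psi:C^*(G)\to C^*(L_{2n+1})\otimes M_N(\CC),\qquad S_\alpha\mapsto T_\alpha.
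$$

If $\alpha$ is a cycle without exits in $G$, based at $x$, then $T_\alpha^*T_\alpha=T_\alpha T_\alpha^*=T_x\neq0$, so the spectrum of $T_\alpha$ meets $\TT$. This spectrum is invariant under rotations, because the gauge automorphisms of $C^*(L_{2n+1})$ multiply $T_\alpha$ by $z^k$, where $k>0$ is the length of $\alpha$ in $\Lambda$. By the uniqueness theorem, $\psi$ is injective.

The algebra $\psi(pC^*(G)p)$ is the closed span of the $T_\alpha T_\beta^*$, where $\alpha,\beta$ are paths in $\Lambda$ which start in $\{(v_0,0),\ldots,(v_n,0)\}$ and have a common marked range $x$. Allowing $x$ to be unmarked does not enlarge this span, since \eqref{expand} gives
$$
T_\alpha T_\beta^*=\sum_{\gamma\in A(x)}T_{\alpha\gamma}T_{\beta\gamma}^*.
$$
With $x$ arbitrary, the spanning elements are exactly the $S_\mu S_\nu^*\otimes E_{00}$ with $\varrho(\mu)=\varrho(\nu)$ and $w(\mu)=w(\nu)$. By \eqref{fixed}, $\psi(pC^*(G)p)=C(L_q^{2n+1}(N;\m))\otimes E_{00}$.
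\end{proof}

\section{Quantum lens spaces as graph $C^*$-algebras}\label{sec.main}

In this section we remove the projection $p$ from Proposition~\ref{prop.corner}. The argument depends only on the general shape of the graph, and not on the weights.

\begin{proposition}\label{prop.shift}
Let $G$ be a finite graph with a loop at every vertex. Suppose that a vertex $o$ receives no edge other than its loop $\ell$, and that every vertex can be reached from $o$. If $W\subseteq G^0\setminus\{o\}$ and $p=1-\sum_{x\in W}P_x$, then
$$
C^*(G)\cong pC^*(G)p.
$$
\end{proposition}

\begin{proof}
Represent $D=C^*(G)$ faithfully and unitally on a Hilbert space $H$. For each $x\in W$ choose a path $\mu_x$ from $o$ to $x$ which does not begin with $\ell$. By appending loops at the ranges, we may assume that all the $\mu_x$ have the same length. Put
$$
s=S_\ell,\qquad u=\sum_{x\in W}S_{\mu_x}.
$$
Then $u^*u=1-p$, $P_ou=u$ and $s^*u=0$, while $s$ restricts to an isometry of $P_oH\subseteq pH$ into itself. Hence the subspaces
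\begin{equation}\label{rooms}
(1-p)H,\quad uH,\quad suH,\quad s^2uH,\quad\ldots
\end{equation}
are mutually orthogonal. Define
$$
R=\sum_{k\geq0}s^kuu^*s^{*k},\qquad V=u+sR+p-R,
$$
where the series converges strongly to a projection $R\leq P_o$. The operator $V$ maps each subspace in \eqref{rooms} isometrically onto the next one, and is the identity on the orthogonal complement of their sum. Therefore
\begin{equation}\label{isometry}
V^*V=1,\qquad VV^*=p.
\end{equation}
Moreover, multiplying $R=uu^*+sRs^*$ by $s$ on the right gives $Rs=sR$.

Let $I$ be the closed span of the $S_\alpha S_\beta^*$ with $\varrho(\alpha)=\varrho(\beta)\neq o$. It is an ideal of $D$, because no edge leads from another vertex to $o$. It contains all the generators of $D$ except $P_o$ and $s$, so that $s^*s\equiv ss^*\equiv P_o\equiv1$ modulo $I$. If $\varrho(\alpha)\neq o$, then $s^{*k}S_\alpha=0$ as soon as $k$ exceeds the length of $\alpha$. Thus $RS_\alpha S_\beta^*$ is a finite sum of elements of $I$. It follows that $RI\subseteq I$ and, by taking adjoints, $IR\subseteq I$. Hence $I$ is also an ideal of the $C^*$-algebra $B$ generated by $D$ and $R$.

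The quotient $B/I$ is generated by the images of $s$ and $R$, that is, by a unitary and a projection which commute. It is therefore commutative. Since $V\in B$ and $V^*V=1$, we obtain
$$
VaV^*\equiv a\equiv V^*aV\pmod I\qquad\mbox{for all }a\in D.
$$
As $I\subseteq D$, both $VaV^*$ and $V^*aV$ belong to $D$. By \eqref{isometry}, $a\mapsto VaV^*$ is then a $*$-isomorphism of $D$ onto $pDp$, with inverse $a\mapsto V^*aV$.
\end{proof}

The two propositions combine to give the theorem of \cite{BS} in the corrected form of \cite{GZ}.

\begin{theorem}\label{thm.main}
For all $n\geq0$ and all positive integers $N,m_0,\ldots,m_n$,
$$
C^*(\overline L_{2n+1}^{N;\m})\cong C(L_q^{2n+1}(N;\m)).
$$
\end{theorem}

\begin{proof}
Every vertex of $G=\overline L_{2n+1}^{N;\m}$ can be reached from $o$. By \eqref{cycles}, the cycle of $\Lambda$ through a vertex of $G$ is a loop in $G$. A path in $\Lambda$ which ends at $o$ stays in level $0$, and hence on the cycle through $o$. So $o$ receives no edge of $G$ other than its loop. Apply Proposition~\ref{prop.shift} with $W=\{(v_i,r)\in G^0\;|\;r\neq0\}$, and then Proposition~\ref{prop.corner}.
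\end{proof}

We can now determine exactly when \cite[Theorem~2.2]{BS} holds as originally stated. The positive half of the following corollary, and the counterexample $N=4$, $\m=(2,1)$, are contained in \cite{GZ}.

\begin{corollary}\label{cor.sharp}
The algebras $C^*(L_{2n+1}^{N;\m})$ and $C(L_q^{2n+1}(N;\m))$ are isomorphic if and only if $\gcd(N,m_0)=1$.
\end{corollary}

\begin{proof}
Sufficiency follows from \eqref{same} and Theorem~\ref{thm.main}. For necessity, we compare the spaces of characters of $C^*(L_{2n+1}^{N;\m})$ and $C^*(\overline L_{2n+1}^{N;\m})$. In either graph, a vertex $x$ of level $0$ receives only its loop $\ell_x$. Hence, for each $z\in\TT$, there is a character $\chi_{x,z}$ which sends $P_x$ to $1$, $S_{\ell_x}$ to $z$, and all other generators to $0$.

By \eqref{CK}, any character $\chi$ takes the value $1$ on exactly one vertex projection and satisfies
$$
|\chi(S_e)|^2=\chi(P_{\varrho(e)})\leq\chi(P_{\sigma(e)}).
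$$
In $\overline L_{2n+1}^{N;\m}$ every vertex can be reached from $o$, so $\chi(P_o)=1$ and $\chi=\chi_{o,z}$ for some $z$. The space of characters of $C^*(\overline L_{2n+1}^{N;\m})$ is thus a circle. If $\gcd(N,m_0)>1$, then $L_{2n+1}^{N;\m}$ has a second vertex of level $0$. The continuous $\{0,1\}$-valued function $\chi\mapsto\chi(P_o)$ then takes both values, so the space of characters of $C^*(L_{2n+1}^{N;\m})$ is disconnected.
\end{proof}

The isomorphism of Theorem~\ref{thm.main} sends $a$ to the $(0,0)$ entry of the matrix $\psi(VaV^*)$, and it is easily evaluated on generators.

\begin{example}\label{ex.small}
Take $n=1$, $N=2$ and $\m=(1,2)$. The graph has vertices $o$, $x_0=(v_1,0)$ and $x_1=(v_1,1)$, with loops $\ell$, $\ell_0$ and $\ell_1$, and one edge $f_r$ from $o$ to $x_r$ for $r=0,1$. Here $W=\{x_1\}$, and we may take $u=S_{f_1}$. Writing $a=S_{e_{00}}$, $b=S_{e_{01}}$ and $c=S_{e_{11}}$, we find that the isomorphism onto $C(L_q^3(2;1,2))$ is
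\begin{align*}
P_o&\mapsto aa^*, & S_\ell&\mapsto a^3a^*,\\
P_{x_0}&\mapsto cc^*, & S_{\ell_0}&\mapsto c, & S_{f_0}&\mapsto ab,\\
P_{x_1}&\mapsto bb^*, & S_{\ell_1}&\mapsto bcb^*, & S_{f_1}&\mapsto a^2bb^*.
\end{align*}
\end{example}

\begin{remark}
In general, no isometry with range projection $p$ exists inside the graph algebra. In Example~\ref{ex.small}, the $K_0$-group is generated by the classes of the three vertex projections subject to the single relation $[P_{x_0}]+[P_{x_1}]=0$, by \cite[Theorem~3.2]{RS}. Hence $[1]-[p]=[P_{x_1}]\neq0$. This explains why the projection $R$ is adjoined in the proof of Proposition~\ref{prop.shift}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BPRS} T.~Bates, D.~Pask, I.~Raeburn and W.~Szyma\'nski, \emph{The $C^*$-algebras of row-finite graphs}, New York J. Math. \textbf{6} (2000), 307--324.

\bibitem{BS} T.~Brzezi\'nski and W.~Szyma\'nski, \emph{The $C^*$-algebras of quantum lens and weighted projective spaces}, J. Noncommut. Geom. \textbf{12} (2018), 195--215; arXiv:1603.04678.

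\bibitem{Cri} T.~Crisp, \emph{Corners of graph algebras}, J. Operator Theory \textbf{60} (2008), 253--271.

\bibitem{ERRS} S.~Eilers, G.~Restorff, E.~Ruiz and A.~P.~W.~S{\o}rensen, \emph{The complete classification of unital graph $C^*$-algebras: Geometric and strong}, Duke Math. J. \textbf{170} (2021), 2421--2517.

\bibitem{GZ} T.~Gotfredsen and S.~E.~Zegers, \emph{On the classification and description of quantum lens spaces as graph algebras}, arXiv:2202.00400.

\bibitem{HS02} J.~H.~Hong and W.~Szyma\'nski, \emph{Quantum spheres and projective spaces as graph algebras}, Comm. Math. Phys. \textbf{232} (2002), 157--188.

\bibitem{HS03} J.~H.~Hong and W.~Szyma\'nski, \emph{Quantum lens spaces and graph algebras}, Pacific J. Math. \textbf{211} (2003), 249--263.

\bibitem{KP} A.~Kumjian and D.~Pask, \emph{$C^*$-algebras of directed graphs and group actions}, Ergodic Theory Dynam. Systems \textbf{19} (1999), 1503--1519.

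\bibitem{RS} I.~Raeburn and W.~Szyma\'nski, \emph{Cuntz--Krieger algebras of infinite graphs and matrices}, Trans. Amer. Math. Soc. \textbf{356} (2004), 39--59.

\bibitem{Szy} W.~Szyma\'nski, \emph{General Cuntz--Krieger uniqueness theorem}, Internat. J. Math. \textbf{13} (2002), 549--555.

\bibitem{VS} L.~L.~Vaksman and Ya.~S.~Soibelman, \emph{Algebra of functions on the quantum group $SU(n+1)$, and odd-dimensional quantum spheres}, Algebra i Analiz \textbf{2} (1990), 101--120.

\end{thebibliography}

\end{document}
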